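\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand\De{\Delta}
\newcommand\Si{\Sigma}
\newcommand\eps{\epsilon}
\newcommand\id{{\bf 1}}
\newcommand\sH{{\mathcal H}}
\newcommand\sG{{\mathcal G}}
\newcommand\sA{{\mathcal A}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\dg[1]{\langle #1\rangle}

\title[Self-avoiding walks and large degree]{Self-avoiding walks on transitive graphs\\ of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
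We show that the infimum of the connective constants of infinite, connected, vertex-transitive, simple graphs of degree $\De$ is
$$
\De-\sqrt{\De\log\De}+O\bigl(\sqrt\De\log\log\De\bigr).
$$
For large $\De$, this answers a question of Grimmett and Li, who proved the lower bound $\sqrt{\De-1}$.

The proof rests on an estimate for weighted self-avoiding walks that needs no height function. When the weights are transition probabilities, the weighted connective constant $\mu_\phi$ is such that $-\log\mu_\phi$ has order $1/T$, up to a logarithmic factor, where $T$ is the median time at which the random walk first intersects itself. The same estimate gives an exponential rate for the convergence of the connective constant to $\De-1$ as the girth diverges.
\end{abstract}

\keywords{Self-avoiding walk, connective constant, weight function, transitive graph, Cayley graph, loop-erased random walk}
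\subjclass[2010]{05C30, 60K35, 82B41}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{connective constant} $\mu$ of an infinite transitive graph is the exponential growth rate of its number of self-avoiding walks (SAWs). If the degree is $\De$, then $\mu\le\De-1$. We ask how far below this value $\mu$ can lie, and we ask the same of the weighted SAWs of Grimmett and Li \cite{GL-wt}.

Every finite count of SAWs bounds $\mu$ from above, whereas a lower bound requires a way of building long walks. The usual building blocks are bridges, and these need a height function. This is why \cite{GL-wt} is concerned with virtually indicable groups, and \cite{GL-loc} with graphs that have height functions. For general transitive, simple graphs, Grimmett and Li \cite{GL-bnd} proved that $\mu\ge\sqrt{\De-1}$, and in \cite[Question 3]{GL-count} they asked for the best universal lower bound. We find its first two terms as $\De\to\infty$.

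The results are collected informally in the next theorem. Precise versions are Theorems \ref{thm:degree}, \ref{thm:birthday}, and \ref{thm:girth}.

\begin{theorem}\label{thm:0}
Let $G$ be an infinite, connected, transitive, simple graph of degree $\De$.
\begin{enumerate}
\item[(a)] We have $\mu\ge\De-(1+o(1))\sqrt{\De\log\De}$, uniformly in $G$, and this is best possible.
\item[(b)] For invariant weights that sum to $1$ at each vertex, the logarithm of the weighted connective constant is determined, up to a logarithmic factor, by the time of the first self-intersection of the associated random walk.
\item[(c)] If the girth exceeds $2r\ge4$, then $\mu\ge(\De-1)\bigl(1-C(\De-1)^{-r/2}\bigr)$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

In particular, $\mu/\De\to1$ as $\De\to\infty$, whatever the graph. No assumption is made of amenability, transience, unimodularity, or growth.

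Our supply of long SAWs is loop-erased random walk. The probability that the loop-erasure equals a given SAW is its weight multiplied by a determinant of the Green function. Bounding the determinant by its diagonal entries is useless on a recurrent graph. Instead, we split off the low-frequency part of the Green function and expand it as a renewal process along the walk. This gives (b) and (c), and gives (a) with error $O(\sqrt\De\log\De)$. The sharp error term needs a second idea, because loop-erased walk leaves dense parts of the graph too early. We lengthen it by inserting detours, at places chosen in such a way that the insertion can be undone.

Loop erasure was used to bound $\mu(\ZZ^d)$ from below by Hara, Slade, and Sokal \cite{HSS}, whose method is the closest precursor of ours. The relevance of the first intersection time to loop-erased walk is familiar from the study of finite graphs; see Peres and Revelle \cite{PR}. The relation $\mu\sim\De$ is known for special families, including $\ZZ^d$ as $d\to\infty$ (Kesten \cite{Kes}) and spread-out lattices (Penrose \cite{Pen}). Further cases follow from the inequality $\mu\ge1/p_{\rm c}$, where $p_{\rm c}$ is the critical probability of bond percolation. Thus the work of Spanos and Tointon \cite{ST} covers spread-out versions of a fixed graph of superlinear polynomial growth. Hartarsky, Severo, and Teixeira \cite[Thm 1.7]{HST} have recently shown that $p_{\rm c}\le C/\De$ for all transitive graphs of superlinear growth, which gives $\mu\ge\De/C$ for such graphs. For non-amenable graphs, lower bounds in terms of the spectral bottom and the girth are found in \cite{GL-amen}.

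The weighted result is stated in Section \ref{sec:wt}, and the results on degree and girth in Section \ref{sec:deg}. Section \ref{sec:det} contains the determinant estimate on which all three depend. The proofs are completed in Sections \ref{sec:pf1} and \ref{sec:pf2}.

Logarithms are natural. The letters $c$, $C$, and also $C_1$, $C_2$, denote positive absolute constants, and the first two may change from line to line.

\section{Weighted walks and the birthday time}\label{sec:wt}

A \emph{weighted transitive graph} is a triple $(G,\sH,\phi)$ of the following type. The graph $G=(V,E)$ is countably infinite, connected, and simple, with root $\id$. The group $\sH\le\mathrm{Aut}(G)$ acts transitively on $V$. The function $\phi:E\to(0,\infty)$ is $\sH$-invariant, and the weights of the edges at each vertex sum to $1$. We put $P(x,y)=\phi(e)$ if the edge $e$ joins $x$ and $y$, and $P(x,y)=0$ if there is no such edge. Let $X$ be the random walk from $\id$ with transition matrix $P$.

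For a SAW $\pi=(\pi_0,\dots,\pi_n)$, write $|\pi|=n$ and $w(\pi)=\prod_{i=1}^nP(\pi_{i-1},\pi_i)$. The weight of a set of SAWs is the sum of the weights of its members. If $\Si_n$ is the set of $n$-step SAWs from $\id$, then $w(\Si_n)$ is the probability that $X_0,\dots,X_n$ are distinct. By submultiplicativity, the \emph{weighted connective constant}
$$
\mu_\phi=\lim_{n\to\infty}w(\Si_n)^{1/n}=\inf_{n\ge1}w(\Si_n)^{1/n}
$$
exists. It is less than $1$, since $w(\Si_2)<1$.

\begin{definition}
The \emph{birthday time} is $T=\min\{n:w(\Si_n)\le\frac12\}$.
\end{definition}

Let $G'$ be a locally finite, $\sH$-invariant subgraph of $G$ with vertex-set $V$. For each $\sH$-orbit of edges of $G'$, add the weights of those of its members that are incident to $\id$. The least of these sums is denoted $\phi_*(G')$. When $G$ is locally finite we abbreviate $\phi_*(G)$ to $\phi_*$.

\begin{theorem}\label{thm:birthday}
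Let $(G,\sH,\phi)$ be a weighted transitive graph.
\begin{enumerate}
\item[(a)] If $G$ is locally finite, then
\begin{equation}\label{eq:law}
\frac{\log2}T\le-\log\mu_\phi\le\frac CT\log\Bigl(2+\frac1{T\phi_*}\Bigr).
\end{equation}
\item[(b)] In general, \eqref{eq:law} holds with $\phi_*(G')$ in place of $\phi_*$, for any $G'$ as above that has infinite components and omits weight at most $1/T$ at each vertex.
\end{enumerate}
\end{theorem}

The first inequality of \eqref{eq:law} merely says that $\mu_\phi^T\le w(\Si_T)$. The second is a converse: if the random walk is likely to avoid itself for $T$ steps, then it can do so for ever at a cost of about $1/T$ per step. When $\phi_*\ge1/T$, for instance when $\sH$ is edge-transitive, the two bounds agree up to an absolute constant.

\begin{example}[Groups]
Let $\Gamma$ be an infinite, finitely generated group, with a symmetric, summable weight function whose support generates $\Gamma$, as in \cite[Sect.\ 3]{GL-wt}. After normalization this defines a weighted transitive graph with $\sH=\Gamma$, and $\mu_\phi$ is the connective constant of \cite{GL-wt} when length means number of steps. Any sufficiently large finite symmetric subset of the support provides a suitable $G'$. The group need not be virtually indicable.
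\end{example}

\section{Graphs of large degree or large girth}\label{sec:deg}

Let $\sG_\De$ be the set of infinite, connected, transitive, simple graphs of degree $\De$. For $G\in\sG_\De$, let $\sigma_n=|\Si_n|$ and $\mu(G)=\lim_n\sigma_n^{1/n}$. Taking $\phi\equiv1/\De$, we have $\mu(G)=\De\mu_\phi$ and $\phi_*\ge1/\De$.

Our main theorem follows. Its lower bound is proved in Section \ref{sec:pf2}, and its upper bound is given by Example \ref{ex:chain}.

\begin{theorem}\label{thm:degree}
As $\De\to\infty$,
$$
\inf_{G\in\sG_\De}\mu(G)=\De-\sqrt{\De\log\De}+O\bigl(\sqrt\De\log\log\De\bigr).
$$
\end{theorem}

\begin{example}[A chain of cliques]\label{ex:chain}
The Cartesian product of the complete graph $K_{\De-1}$ with $\ZZ$ lies in $\sG_\De$. A SAW on it consists of runs inside cliques, separated by single steps between cliques. There are at most $2$ choices for each such step, and at most $\De^se^{-s^2/(2\De)}$ choices for a run of $s$ steps. Let $z=e^t/\De$ where $t>0$ and $t^2\De=\log\De-6$, and let
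$$
F=\sum_{s\ge0}e^{ts-s^2/(2\De)}\le e^{t^2\De/2}\bigl(1+\sqrt{2\pi\De}\bigr).
$$
For large $\De$ we have $2zF<1$, and so $\sum_n\sigma_nz^n\le F/(1-2zF)<\infty$. Therefore
$$
\mu\le\De e^{-t}=\De-\sqrt{\De\log\De}+O\bigl(\sqrt{\De/\log\De}\bigr).
$$
\end{example}

On any graph of $\sG_\De$ we have $w(\Si_n)\ge1-n(n-1)/(2\De)$, so that $T\ge\sqrt\De$. Example \ref{ex:chain} thus shows that the logarithm in \eqref{eq:law} cannot be deleted. We do not determine its optimal power, which lies between $\frac12$ and $1$.

In the absence of short cycles, $\mu$ is much closer to $\De-1$.

\begin{theorem}\label{thm:girth}
Let $\De\ge3$ and $r\ge2$. If $G\in\sG_\De$ has no cycle of length $2r$ or less, then
$$
\mu(G)\ge(\De-1)\bigl(1-C(\De-1)^{-r/2}\bigr).
$$
In particular, $\mu(G)\ge\De-C$ whenever the girth is at least $5$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:degree}, the uniform weight function on a large punctured ball of any infinite, finitely generated group has $\mu_\phi$ close to $1$. Hence the connective dimension of Georgakopoulos \cite{Geo} is infinite for every group of superpolynomial growth. For groups of polynomial growth it equals the degree of growth, by \cite{Geo}. It is therefore a quasi-isometry invariant, as conjectured there.
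\end{remark}

\begin{remark}
No attempt is made to optimize constants. The theorems do not identify the extremal graph for any fixed $\De$.
\end{remark}

\section{Loop-erased walks and determinants}\label{sec:det}

The matrix $P$ is a self-adjoint contraction of $\ell^2(V)$. All operators below are bounded real functions of $P$. They commute, and they are symmetric and $\sH$-invariant. Such an operator $A$ has constant diagonal, which we denote by $\dg A$. Its submatrix indexed by a finite set or SAW $\pi$ is written $A|_\pi$. Inequalities between operators or matrices refer to quadratic forms.

Let $p_t=\dg{P^t}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mono}
P^t(x,y)\le p_{2s},\qquad t\ge2s.
\end{equation}
For $0<m\le1$, let $R_m=((1+m)I-P)^{-1}$ be the Green function with mass $m$. Its rows sum to $1/m$, it satisfies $I/3\le R_m\le I/m$, and
\begin{equation}\label{eq:series}
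R_m^j=\sum_{t\ge0}\binom{t+j-1}{j-1}(1+m)^{-t-j}P^t.
\end{equation}

We use the following standard facts about positive semidefinite matrices; see \cite[Chap.\ 7]{HJ}. The determinant is monotone. It is at most the product of the determinants of the diagonal blocks (Fischer's inequality), and so at most the product of the diagonal entries (Hadamard's inequality). Also,
\begin{gather}
\det(I+B)=\sum_J\det(B|_J)\le e^{\operatorname{tr}B},\label{eq:minors}\\
\det(A+B)\le\det(A)\det(I+aB)\qquad\text{if }A\ge I/a,\label{eq:split}
\end{gather}
where $J$ runs over all sets of indices. The second line holds since $\det(A+B)/\det A=\det(I+B^{1/2}A^{-1}B^{1/2})$.

For the rest of this section, $G$ is locally finite. An operator $L\ge0$ is the Gram matrix of the vectors $L^{1/2}\delta_x$, and the distances between these vectors form an invariant pseudometric $d_L$, given by $d_L(x,y)^2=2\dg L-2L(x,y)$. Since $(I-P)L\ge0$,
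\begin{equation}\label{eq:drift}
\sum_zP(y,z)d_L(x,z)^2-d_L(x,y)^2=2\bigl((I-P)L\bigr)(x,y)\le2\dg{(I-P)L}.
\end{equation}
Setting $y=x$, as in Foster's theorem on effective resistances, we find that
\begin{equation}\label{eq:edge}
d_L(x,z)^2\le2\dg{(I-P)L}/\phi_*,\qquad x\sim z.
\end{equation}
Hadamard's inequality, applied to successive differences, gives
\begin{equation}\label{eq:had}
\det\bigl(L|_{\{x_1,\dots,x_r\}}\bigr)\le\dg L\prod_{i=2}^rd_L(x_{i-1},x_i)^2.
\end{equation}

We next recall the law of loop-erased walk; see \cite[Chap.\ 9]{LL}. A walk with chronological loop-erasure $\pi$ is obtained by attaching to each $\pi_i$ a closed walk that avoids $\pi_0,\dots,\pi_{i-1}$. Summing over this closed walk gives the value $g_i$ at $(\pi_i,\pi_i)$ of the massive Green function killed on $\pi_0,\dots,\pi_{i-1}$. The $g_i$ are successive Schur complements, so that $\prod_ig_i=\det(R_m|_\pi)$. Therefore,
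\begin{equation}\label{eq:lerw}
R_m(x,y)=\sum_{\pi:x\to y}w(\pi)\det(R_m|_\pi),
\end{equation}
where the sum is over SAWs. Let
\begin{equation}\label{eq:alpha}
\alpha_m=(1+m)\max_{y\sim\id}\Bigl(\dg{R_m}-\frac{R_m(\id,y)^2}{\dg{R_m}}\Bigr)\le1+\sum_{t\ge1}(1+m)^{-t}p_t.
\end{equation}
Killing on $\pi_{i-1}$ alone can only increase $g_i$, whence
\begin{equation}\label{eq:detalpha}
\det(R_m|_\pi)\le\frac1m\Bigl(\frac{\alpha_m}{1+m}\Bigr)^{|\pi|}.
\end{equation}

For $0<\eps\le1$, define
$$
D_\eps(\pi)=\det(R_\eps|_\pi)/\dg{R_\eps}.
$$

\begin{lemma}\label{lem:long}
For every $n_0$,
$$
\liminf_{\eps\downarrow0}\sum_{n\ge n_0}\sum_{\pi\in\Si_n}w(\pi)D_\eps(\pi)\ge1.
$$
\end{lemma}

\begin{proof}
Let $B$ be the finite set of vertices at graph-distance less than $n_0$ from $\id$. By \eqref{eq:lerw} and $\dg{R_\eps}\le1/\eps$, the double sum is at least $1-\sum_{y\in B}\eps R_\eps(\id,y)$. As $\eps\downarrow0$, the operator $\eps R_\eps$ converges strongly to the projection onto the kernel of $I-P$. This kernel is trivial by the maximum principle, since $G$ is infinite and connected.
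\end{proof}

The next proposition is our basic estimate.

\begin{proposition}\label{prop:main}
Let $m\in(0,1]$ satisfy $m\dg{R_m^3}\le1/100$, and let $b=\dg{R_m^2}$. There exist $\kappa\in(0,1)$ with $1/\kappa\le C\log(2+mb/\phi_*)$, and $C_m<\infty$, such that
\begin{equation}\label{eq:holder}
\sum_{\pi\in\sA}w(\pi)D_\eps(\pi)\le C_me^{3mbn}\bigl(\alpha_m^n\,w(\sA)\bigr)^\kappa
\end{equation}
for all $\eps\in(0,m)$, $n\ge0$, and $\sA\subseteq\Si_n$. Moreover,
\begin{equation}\label{eq:mubound}
-\log\mu_\phi\le\log\alpha_m+Cmb\log(2+mb/\phi_*).
\end{equation}
\end{proposition}

\begin{proof}
Two applications of the resolvent identity give
$$
R_\eps\le R_m+mR_m^2+L,\qquad\text{where }L=m^2R_m^2R_\eps\le R_\eps.
$$
Write $d=d_L$ and $Z(x,y)=3d(x,y)^2/m$.

\smallskip\noindent\emph{Step 1: a moment bound.}
Let $\zeta$ be independent of $X$, with $\PP(\zeta=t)=m(1+m)^{-t-1}$ for $t\ge0$. Then $X_{\zeta+1}$ has law $(mPR_m)(\id,\cdot)$. Put $Z=Z(\id,X_{\zeta+1})$. We have $I-mPR_m=(1+m)(I-P)R_m$ and $(I-P)R_\eps\le I$, so that
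$$
\EE\,d(\id,X_{\zeta+1})^2=2\dg{(I-mPR_m)L}\le4m^2\dg{R_m^3}\le m/24.
$$
Hence $\EE Z\le\frac18$.

For the second moment we iterate a maximal inequality, in the manner of Ottaviani and Hoffmann-J\o rgensen. Given that $\zeta\ge1$, the law of $\zeta$ is that of $\zeta+1$. Therefore $\EE\,d(\id,X_\zeta)^2\le m/24$ also, and $\PP(d(\id,X_\zeta)\ge\sqrt m)\le1/24$. Let $q$ be the probability that $X$ reaches $d$-distance at least $2\sqrt m$ from $\id$ by time $\zeta$. The strong Markov property and the lack of memory of $\zeta$ give $\frac{23}{24}q\le\frac1{24}$.

Restart this observation whenever the distance from the latest starting point reaches $2\sqrt m$. The number $\nu$ of restarts by time $\zeta$ satisfies $\PP(\nu\ge j)\le23^{-j}$. By \eqref{eq:edge}, each edge has $d$-length at most $h=(2m^2b/\phi_*)^{1/2}$. Thus $d(\id,X_{\zeta+1})\le(\nu+1)(2\sqrt m+h)$, and it follows that
$$
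8\,\EE Z^2\le\Lambda:=C(2+mb/\phi_*)^2,
$$
where we take $C\ge1$. Let $\eta=\log4/\log\Lambda\in(0,1]$. By H\"older's inequality,
\begin{equation}\label{eq:moment}
\EE Z^{1+\eta}\le(\EE Z)^{1-\eta}(\EE Z^2)^\eta\le\tfrac18\Lambda^\eta=\tfrac12.
\end{equation}
Set $\kappa=\eta/(1+\eta)$.

\smallskip\noindent\emph{Step 2: expansion over marked vertices.}
Let $\pi\in\Si_n$. By \eqref{eq:minors} and \eqref{eq:split},
$$
\det(R_\eps|_\pi)\le\det(R_m|_\pi)\,e^{3mb(n+1)}\det(I+3L|_\pi).
$$
For a set $J=\{j_1<\dots<j_r\}\subseteq\{0,\dots,n\}$ of \emph{marks}, possibly empty, put
$$
\omega(\pi,J)=w(\pi)\det(R_m|_\pi)\,m^{\max\{r-1,0\}},\qquad
F(\pi,J)=\prod_{i=2}^rZ(\pi_{j_{i-1}},\pi_{j_i}).
$$
Expand $\det(I+3L|_\pi)$ by \eqref{eq:minors}, and bound each term by \eqref{eq:had}. Since $\dg L\le\dg{R_\eps}$ and $1\le3\dg{R_\eps}$, we obtain
\begin{equation}\label{eq:expand}
w(\pi)D_\eps(\pi)\le3e^{3mb(n+1)}\sum_J\omega(\pi,J)F(\pi,J).
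\end{equation}

\smallskip\noindent\emph{Step 3: renewal.}
Cut $\pi$ at the edge following each mark. By Fischer's inequality, $\det(R_m|_\pi)$ is at most the product of the determinants of the pieces. Drop the condition that the pieces avoid one another, and sum $\omega F^{1+\eta}$ over the pieces in turn, using \eqref{eq:lerw}. The first piece contributes $1/m$. Each subsequent piece that ends at a mark contributes, with $x$ the previous marked vertex,
$$
\sum_y(mPR_m)(x,y)Z(x,y)^{1+\eta}=\EE Z^{1+\eta}\le\tfrac12.
$$
The piece after the last mark, which may be empty, contributes $1+1/m$. Including the term with no marks,
$$
\sum_{n\ge0}\sum_{\pi\in\Si_n}\sum_J\omega F^{1+\eta}\le\frac1m+\frac2m\Bigl(1+\frac1m\Bigr).
$$
On the other hand, by \eqref{eq:detalpha},
$$
\sum_{\pi\in\sA}\sum_J\omega\le2m^{-2}\alpha_m^n\,w(\sA).
$$
H\"older's inequality for the measure $\omega$, together with \eqref{eq:expand}, now gives \eqref{eq:holder}.

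Finally, take $\sA=\Si_n$. If $e^{3mb}(\alpha_m\mu_\phi)^\kappa<1$, the right side of \eqref{eq:holder} is summable in $n$, and this contradicts Lemma \ref{lem:long}. Hence $-\log\mu_\phi\le\log\alpha_m+3mb/\kappa$.
\end{proof}

\section{Proofs of Theorems \ref{thm:birthday} and \ref{thm:girth}}\label{sec:pf1}

We first convert the birthday time into a bound on return probabilities. Local finiteness is not needed for this.

\begin{lemma}\label{lem:return}
If $n=\lfloor(T-1)/52\rfloor\ge1$, then $\sum_{t\ge1}(1+1/n)^{-t}p_t\le1/n$.
\end{lemma}

\begin{proof}
Let $S=\sum_{s=1}^np_{2s}$, and let $W$ be the number of pairs $0\le s<t\le4n$ with $X_s=X_t$. Then $\EE W\ge2nS$. Since $w(\Si_{4n})^{13}\ge w(\Si_{52n})>\frac12$, we have $\PP(W\ge1)<1/18$.

Let $\tau$ be the time of the first self-intersection, and condition on the walk up to time $\tau\le4n$. Exactly one pair has $t\le\tau$. The pairs with $s\ge\tau$ have mean number at most $\EE W$. Of the pairs with $s<\tau<t$, at most one has $t=\tau+1$. By \eqref{eq:mono}, the others have mean number at most
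$$
4n\sum_{u=2}^{4n}p_{2\lfloor u/2\rfloor}\le16nS\le8\,\EE W.
$$
Thus $\EE W\le(2+9\,\EE W)/18$, and so $S\le1/(9n)$. As $p_1=0$, another application of \eqref{eq:mono} shows that the sum in the lemma is at most $2S\sum_{i\ge0}4^{-i}\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birthday}]
It suffices to prove the second inequality in case (b). Let $\delta\le1/T\le\frac12$ be the omitted weight. The component of $\id$ in $G'$, with its stabilizer in $\sH$ and weights $\phi'=\phi/(1-\delta)$, is a locally finite weighted transitive graph. We use primes for its parameters. Then
$$
\mu_\phi\ge(1-\delta)\mu_{\phi'},\qquad \phi'_*\ge\phi_*(G'),\qquad p_t'\le(1-\delta)^{-t}p_t.
$$

Apply \eqref{eq:edge} and \eqref{eq:had} with $L=R'_\eps$. They give $D'_\eps(\pi)\le(2/\phi'_*)^{|\pi|}$, whence $\mu_{\phi'}\ge\phi'_*/2$ by Lemma \ref{lem:long}. This proves the claim when $T$ is less than any given constant, and we assume henceforth that $T$ is large.

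Let $n$ be as in Lemma \ref{lem:return}, and let $m_0=2/n$. Since $(1+m_0)(1-\delta)\ge1+1/n$, we have $\sum_{t\ge1}(1+m_0)^{-t}p_t'\le m_0$. If $2m_0\le m\le1$, then $(1+m_0)/(1+m)\le e^{-m/4}$. By \eqref{eq:series} and \eqref{eq:alpha},
$$
\dg{(R'_m)^2}\le1+Cm_0/m,\qquad \dg{(R'_m)^3}\le1+Cm_0/m^2,\qquad \alpha'_m\le1+m_0.
$$
Take $m$ to be a sufficiently large constant multiple of $m_0$. For large $T$, Proposition \ref{prop:main} applies with $b\le C$ and $m\le C/T$, and \eqref{eq:mubound} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Let $\delta=(\De-1)^{-r}$. The claim is vacuous unless $\delta$ is small, provided $C$ is large.

A uniformly chosen non-backtracking walk of given positive length is closed with probability at most $\delta$. Indeed, it cannot be closed if its length is $2r$ or less, and otherwise the $(\De-1)^r$ choices for its last $r$ steps have distinct endpoints. Lift $X$ to the $\De$-regular tree, whose parameters we mark with tildes. Given its distance from the root, the lifted walk is uniformly distributed on a sphere. Hence $\tilde p_t\le p_t\le\tilde p_t+\delta$. By \eqref{eq:series},
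$$
\dg{\tilde R_m^j}\le\dg{R_m^j}\le\dg{\tilde R_m^j}+\delta m^{-j}.
$$
The tree has spectral radius $2\sqrt{\De-1}/\De\le2\sqrt2/3$, so that $\dg{\tilde R_m^j}\le18^j$. Proposition \ref{prop:main} therefore applies with $m=20\sqrt\delta$ and $b\le C$.

For $y\sim\id$, the entry $R_m(\id,y)$ is at least the corresponding entry on the tree. The function $a\mapsto a-\beta^2/a$ has derivative at most $2$ when $a\ge\beta>0$. Thus $\alpha_m/(1+m)\le\tilde\alpha_m/(1+m)+2\delta/m$. Now $\tilde\alpha_m/(1+m)$ is the massive Green function at the root of the tree, killed at one neighbour. It is at most its massless value $\De/(\De-1)$. Since $r\ge2$, we have $m/\phi_*\le m\De\le30$, and \eqref{eq:mubound} gives
$$
-\log\frac{\mu(G)}\De\le\log\frac\De{\De-1}+C\sqrt\delta,
$$
as required.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:pf2}

Let $G\in\sG_\De$ and $\phi\equiv1/\De$, where $\De$ exceeds a large absolute constant. Note that $P^t(x,y)\le1/\De$ for $t\ge1$. Put
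$$
k=\sqrt{\De\log\De},\qquad \ell=2\bigl\lceil\sqrt\De/2\bigr\rceil,\qquad p=p_\ell.
$$
We shall show that
\begin{equation}\label{eq:goal}
-\log\frac{\mu(G)}\De\le\frac k\De+\frac{C\log\log\De}{\sqrt\De},
\end{equation}
which implies the required lower bound.

Suppose first that $p<1/(\De\log^3\De)$, and take $m=1/(\sqrt\De\log\De)$. We have $p_t\le p$ for $t\ge\ell$, by \eqref{eq:mono}. Hence $\dg{R_m^j}\le1+\ell^j/\De+p/m^j$ for $j=2,3$, and $\alpha_m\le1+\ell/\De+p/m$. Proposition \ref{prop:main} applies with $b\le C$, and it bounds the left side of \eqref{eq:goal} by $C/\sqrt\De$. We may therefore assume that
\begin{equation}\label{eq:hard}
p\ge\frac1{\De\log^3\De}.
\end{equation}

The plan is as follows. We choose a set of centres along a typical SAW $\pi$, and show that $D_\eps(\pi)$ costs about $\sqrt\De$ per centre. We then recover this cost by inserting about $k$ further steps at each centre.

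Fix $\eps\in(0,1/\sqrt\De)$. No constant below depends on $\eps$. Let $\Pi$ be the spectral projection of $I-P$ onto $[0,1/\ell]$, and define
$$
L=R_\eps\Pi,\qquad d=d_L,\qquad N=\dg\Pi,\qquad \rho^2=64(\ell+1)/\De.
$$
Since $\ell$ is even, $p\ge(1-1/\ell)^\ell N$, so that $N\le4p\le4/\De$. Also $\dg{(I-P)L}\le N$. By \eqref{eq:drift} and \eqref{eq:edge},
\begin{equation}\label{eq:dbound}
\frac1\De\sum_{z\sim u}d(u,z)^2\le2N,\qquad\max_{z\sim u}d(u,z)\le3.
\end{equation}

\begin{lemma}\label{lem:grad}
For $u,y\in V$ and $s\ge2$,
$$
\frac1\De\sum_{z\sim u}\bigl(P^s(z,y)-P^{s-1}(u,y)\bigr)^2\le\frac4{s\De^2}.
$$
\end{lemma}

\begin{proof}
The case $s=2$ is trivial. For $s\ge3$, the difference is the inner product of $P^{s-1}\delta_z-P^{s-2}\delta_u$ with $P\delta_y$, and $\|P\delta_y\|^2=1/\De$. The squared norm of the first vector, averaged over $z\sim u$, equals
$$
p_{2s-4}-p_{2s-2}\le p_2\max_{0\le a\le1}a^{s-3}(1-a)\le\frac1{(s-2)\De}.\qedhere
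$$
\end{proof}

Call an edge with endpoints $x$, $y$ \emph{good} if
$$
d(x,y)\le\rho\qquad\text{and}\qquad P^{\ell+1}(x,y)\ge p/2,
$$
and \emph{bad} otherwise. Every vertex has the same proportion $\beta$ of bad edges. By Markov's inequality, \eqref{eq:hard}, \eqref{eq:dbound}, and Lemma \ref{lem:grad} with $u=y$ and $s=\ell+1$,
\begin{equation}\label{eq:beta}
\beta\le\frac{2N}{\rho^2}+\frac{16}{(\ell+1)\De^2p^2}\le\De^{-0.45}.
\end{equation}
A SAW $\pi\in\Si_n$ is called \emph{typical} if at most $C_1n/\sqrt\De$ of its vertices lie between two bad edges of $\pi$. The constant $C_1$ is chosen in the next lemma.

\begin{lemma}\label{lem:typical}
For suitable $C_1$, the sum of $w(\pi)D_\eps(\pi)$ over the atypical SAWs of $\Si_n$ decays exponentially in $n$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Let $\sA$ be the set of these SAWs. The steps of $X$ are bad independently with probability $\beta$. Treat odd and even times separately, and use the bound $\PP(B\ge a)\le(e\,\EE B/a)^a$ for a binomial variable $B$. If $C_1\ge2e$, then
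$$
w(\sA)\le2\bigl(2e\beta^2\sqrt\De/C_1\bigr)^{C_1n/(2\sqrt\De)}\le2\De^{-C_1n/(5\sqrt\De)}.
$$
Take $m=20/\sqrt\De$. Since $\dg{R_m^j}\le1+1/(\De m^j)$, Proposition \ref{prop:main} applies with $b\le2$, $\alpha_m\le e^m$, and $\kappa\ge c/\log\De$. The right side of \eqref{eq:holder} is at most $2C_m\exp\{(C-cC_1)n/\sqrt\De\}$, and it suffices to take $C_1$ large.
\end{proof}

Let $\pi\in\Si_n$. Examine $\pi_0,\dots,\pi_{n-1}$ in order, and declare $\pi_i$ a \emph{centre} if the edge from $\pi_i$ to $\pi_{i+1}$ is good and $d(\pi_i,x)>2\rho$ for every earlier centre $x$. Let $r(\pi)$ be the number of centres. The balls
$$
U(x)=\{z\in V:d(x,z)\le\rho\}
$$
around distinct centres are disjoint.

\begin{lemma}\label{lem:cost}
If $\pi\in\Si_n$ is typical, then $D_\eps(\pi)\le Ce^{C_2n/\sqrt\De}\bigl(66\sqrt\De\bigr)^{r(\pi)}$.
\end{lemma}

\begin{proof}
Let $A=I+P+\ell P^2$. At the spectral value $\lambda\in[0,2]$ of $I-P$, this takes the value $2-\lambda+\ell(1-\lambda)^2$. That is at least $1/\lambda$ if $\lambda>1/\ell$, and at least $1$ otherwise. Therefore $A\ge I/2$ and $R_\eps\le A+L$. Since $\dg A=1+\ell/\De$, Hadamard's inequality and \eqref{eq:split} give
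\begin{equation}\label{eq:c1}
\det(R_\eps|_\pi)\le e^{\ell(n+1)/\De}\det(I+2L|_\pi).
\end{equation}

Assign a representative $\bar u$ to each vertex $u$ of $\pi$, as follows. A centre represents itself. Any other vertex within $d$-distance $3\rho$ of a centre is represented by such a centre. The remaining vertices represent themselves. Both endpoints of a good edge of $\pi$ lie within $3\rho$ of a centre, so at most $C_1n/\sqrt\De+2$ vertices are of the last kind. Let $Y$ be the set of representatives, and let $n_y$ be the number of vertices represented by $y$.

Let $L'$ and $L''$ be the Gram matrices, indexed by $u\in\pi$, of the vectors $L^{1/2}\delta_{\bar u}$ and $L^{1/2}(\delta_u-\delta_{\bar u})$, respectively. Then $L|_\pi\le2L'+2L''$ and $\operatorname{tr}L''\le9\rho^2(n+1)$. By \eqref{eq:minors} and \eqref{eq:split},
\begin{equation}\label{eq:c2}
\det(I+2L|_\pi)\le e^{36\rho^2(n+1)}\det(I+4L').
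\end{equation}
If $M\ge I$ is the diagonal matrix with entries $n_y$, then
\begin{equation}\label{eq:c3}
\det(I+4L')=\det\bigl(I+4M^{1/2}(L|_Y)M^{1/2}\bigr)\le\det(I+4L|_Y)\prod_{y\in Y}n_y.
\end{equation}

Order $Y$ by first appearance in the sequence $\bar\pi_0,\bar\pi_1,\dots$. By \eqref{eq:dbound}, every $y\in Y$ except the first has an earlier $y'\in Y$ with $d(y,y')\le3+6\rho\le4$. Replace each such basis vector $\delta_y$ by $\delta_y-\delta_{y'}$. This change of basis has determinant $1$, and Hadamard's inequality gives
\begin{equation}\label{eq:c4}
\det(I+4L|_Y)\le(1+4\dg L)\,66^{|Y|}\le7\dg{R_\eps}\,66^{|Y|}.
\end{equation}
Finally, $n_y\le\sqrt\De\,e^{n_y/\sqrt\De}$ for each centre $y$, and $n_y=1$ for the other representatives. The claim follows from \eqref{eq:c1}--\eqref{eq:c4}, since $\ell/\De$ and $\rho^2$ are at most $C/\sqrt\De$.
\end{proof}

We turn to the detours. They are counted using the myopic walk of Rosenbluth and Rosenbluth \cite{RR}, which steps to a uniformly chosen unvisited neighbour. The point of the next proof is that, over $\ell$ steps, this walk has nearly the same transition probabilities as $X$.

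\begin{lemma}\label{lem:detour}
Let $x$, $y$ be the endpoints of a good edge, and let $\{x,y\}\subseteq S\subseteq U(x)$ with $|S|\le k$. The number of SAWs $(x,y_1,\dots,y_\ell,y)$ whose first edge is good, and with $y_1,\dots,y_\ell\in U(x)\setminus S$, is at least
$$
\frac{\De p}4\prod_{t=0}^{\ell-1}(\De-|S|-t).
$$
\end{lemma}

\begin{proof}
Write $U=U(x)$. For $s\ge1$, let
$$
f_s(z)=P^s(z,y)-\frac{d(x,z)^2+2Ns}{\De\rho^2}.
$$
By \eqref{eq:drift}, $(Pf_{s-1})(z)\ge f_s(z)$ for all $z$ and all $s\ge2$. Furthermore, $f_s\le0$ outside $U$, and $f_1(z)\le P(z,y)$. Since the edge is good and $N\le4p$, we have $f_{\ell+1}(x)\ge3p/8$.

For $u,z\in U$ we have $|d(x,z)^2-d(x,u)^2|\le2\rho\,d(u,z)$. By Lemma \ref{lem:grad} and \eqref{eq:dbound}, if $u\in U$ and $2\le s\le\ell+1$,
\begin{equation}\label{eq:fgrad}
\frac1\De\sum_{z\in U,\,z\sim u}|f_s(z)-f_{s-1}(u)|\le\frac2{\De\sqrt s}+\frac{2\rho\sqrt{2N}+2N}{\De\rho^2}\le\frac C{\De\sqrt s}.
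\end{equation}

Let $Y_0=x$. Given $Y_0,\dots,Y_t$, let $Y_{t+1}$ be uniformly distributed on those neighbours of $Y_t$ that lie outside $S_t:=S\cup\{Y_0,\dots,Y_{t-1}\}$. Stop the walk when it leaves $U$, or at time $\ell$ if it has not done so. Call the stopping time $\tau$. Before time $\tau$ we have $S_t\subseteq U$ and $|S_t|\le2k\le\De/2$. In particular, each transition probability is at most $2/\De$.

Let $M_t=f_{\ell+1-t}(Y_t)$. Suppose $t<\tau$, write $s=\ell+1-t$, and let $B$ be the set of neighbours of $Y_t$ in $S_t$. Then
\begin{align*}
\EE(M_{t+1}\mid Y_0,\dots,Y_t)&\ge\frac{\De f_s(Y_t)-\sum_{u\in B}f_{s-1}(u)}{\De-|B|}\\
&\ge M_t-\frac2\De\sum_{u\in B}|f_s(Y_t)-f_{s-1}(u)|.
\end{align*}
When $t=0$, each summand is at most $3/\De$, and the last term is at most $Ck/\De^2$ in size. When $t\ge1$, we average over $Y_t$ given $Y_0,\dots,Y_{t-1}$. These determine $S_t$, while $Y_t$ takes each value with probability at most $2/\De$. By \eqref{eq:fgrad}, the last term has mean size at most $Ck/(\De^2\sqrt s)$ on the event $\{t<\tau\}$. Summing over $t$ and using \eqref{eq:hard},
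$$
\EE M_\tau\ge\frac{3p}8-\frac{Ck\sqrt\ell}{\De^2}\ge\frac{5p}{16}.
$$

Now $M_\tau\le1/\De$ if $Y_0,\dots,Y_\ell\in U$ and $Y_\ell\sim y$, and $M_\tau\le0$ otherwise. The former event therefore has probability at least $5\De p/16$. The first edge is bad with probability at most $2\beta\le\De p/16$, by \eqref{eq:hard} and \eqref{eq:beta}. Each trajectory has probability at most $\prod_{t=0}^{\ell-1}(\De-|S|-t)^{-1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
It remains to prove \eqref{eq:goal} subject to \eqref{eq:hard}. Let
$$
J=\lceil k/\ell\rceil\le2\sqrt{\log\De},\qquad
\theta=\frac k\De+\frac{8\log\log\De}{\sqrt\De},\qquad
z=\frac1\De\exp\Bigl(\theta+\frac{C_2}{\sqrt\De}\Bigr).
$$

\smallskip\noindent\emph{Step 1: lengthening.}
Let $\pi\in\Si_n$ be typical. For each centre $x$, let $a_x$ be the number of vertices of $\pi$ in $U(x)$, and let $j_x\in\{0,\dots,J\}$ be the least non-negative integer with $a_x+j_x\ell\ge k$. Perform the following operation $j_x$ times. Replace the edge by which the current walk leaves $x$ by a detour from Lemma \ref{lem:detour}, with $S$ the set of vertices of the current walk in $U(x)$. This is possible because $|S|<k$, and because the edge leaving $x$ is good at every stage.

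The balls $U(x)$ are disjoint, so the operations at different centres do not interact. The outcome is a SAW $\pi^*$ with $n+\ell\sum_xj_x$ steps. Different choices of detours give different outcomes. Let $\mathcal E(\pi)$ be the set of outcomes, and $W_x$ the number of choices at $x$. We claim that
\begin{equation}\label{eq:gain}
W_x\,(e^\theta/\De)^{j_x\ell}\,e^{\theta a_x}\ge66\sqrt\De\,(J+1).
\end{equation}
If $j_x=0$, the left side is at least $e^{\theta k}\ge\De$. Suppose $j_x\ge1$, and put $s=a_x+j_x\ell\in[k,k+\ell)$. Since $k^3/\De^2=o(1)$, Lemma \ref{lem:detour} and \eqref{eq:hard} give
$$
W_x\ge\Bigl(\frac{\De p}4\Bigr)^{j_x}\prod_{t=a_x}^{s-1}(\De-t)\ge(4\log^3\De)^{-J}\De^{j_x\ell}e^{-s^2/(2\De)-1}.
$$
Furthermore,
\begin{align*}
\theta s-\frac{s^2}{2\De}&=\frac{k^2-(s-k)^2}{2\De}+\frac{8s\log\log\De}{\sqrt\De}\\
&\ge\tfrac12\log\De-1+8\sqrt{\log\De}\,\log\log\De.
\end{align*}
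For large $\De$, the last term exceeds $J\log(4\log^3\De)+\log(66(J+1))+2$, and \eqref{eq:gain} follows.

Multiply \eqref{eq:gain} over the centres, and use $\sum_xa_x\le n+1$. This gives
$$
\sum_{\pi^*\in\mathcal E(\pi)}z^{|\pi^*|}\ge e^{-\theta}\De^{-n}e^{C_2n/\sqrt\De}\bigl(66\sqrt\De\,(J+1)\bigr)^{r(\pi)}.
$$
By Lemma \ref{lem:cost},
\begin{equation}\label{eq:compare}
w(\pi)D_\eps(\pi)\le C(J+1)^{-r(\pi)}\sum_{\pi^*\in\mathcal E(\pi)}z^{|\pi^*|}.
\end{equation}

\smallskip\noindent\emph{Step 2: recovering $\pi$.}
Given a SAW $\pi^*$, read it from its start according to the following random rule. Suppose the current vertex is left along a good edge, and is at $d$-distance more than $2\rho$ from all centres declared so far. Then declare it a centre, choose $j$ uniformly from $\{0,\dots,J\}$, and delete the next $j\ell$ vertices. In either case, pass to the next remaining vertex.

Let $\pi^*\in\mathcal E(\pi)$. A centre of $\pi$ is left along a good edge in both $\pi$ and $\pi^*$, and any other vertex of $\pi$ has the same successor in both. By induction along $\pi$, if $j_x$ is chosen at each declared centre $x$, then the rule declares precisely the centres of $\pi$, and it outputs $\pi$. This occurs with probability $(J+1)^{-r(\pi)}$. Therefore, for every $\pi^*$,
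\begin{equation}\label{eq:kraft}
\sum_{\pi:\,\pi^*\in\mathcal E(\pi)}(J+1)^{-r(\pi)}\le1.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Sum \eqref{eq:compare} over typical $\pi$ with $|\pi|\ge n_0$. By \eqref{eq:kraft} and $|\pi^*|\ge|\pi|$, the total is at most $C\sum_{n\ge n_0}\sigma_nz^n$, and this bound does not involve $\eps$. Let $\eps\downarrow0$. By Lemmas \ref{lem:long} and \ref{lem:typical},
$$
C\sum_{n\ge n_0}\sigma_nz^n\ge\tfrac12\qquad\text{for all large }n_0.
$$
Hence $\sum_n\sigma_nz^n$ diverges, and $\mu(G)\ge1/z$. This proves \eqref{eq:goal}, and the theorem follows with Example \ref{ex:chain}.
\end{proof}

\end{document}
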